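\documentclass{amsart}

\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\uu}{u_\alpha}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1.}}

\def\Xint#1{\mathchoice
  {\XXint\displaystyle\textstyle{#1}}%
  {\XXint\textstyle\scriptstyle{#1}}%
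  {\XXint\scriptstyle\scriptscriptstyle{#1}}%
  {\XXint\scriptscriptstyle\scriptscriptstyle{#1}}\!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}
  \vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\dashint{\Xint-}

\title[Schauder type estimates by tangential smoothing]{Degenerate or singular
parabolic systems with partially DMO coefficients: a proof by tangential smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the boundary Schauder type estimates of Dong and Jeon
for $x_n^\al u$, where $u$ solves a parabolic system with weight $x_n^\al$,
$\al<1$, zero Dirichlet data, and coefficients of partially Dini mean
oscillation. After smoothing in the tangential variables, the estimates of all
orders follow from energy inequalities and one linear recursion. One clause of
the original statement, the tangential continuity of the pure normal derivatives
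of top order, is false in general. We give a counterexample, and prove this
clause under an additional hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Degenerate or singular parabolic systems}
Fix $\al<1$ and $n\ge2$, and write $y=x_n$. This paper concerns $\R^m$-valued
solutions of
\begin{equation}\label{eq:pde}
\begin{cases}
D_i(y^\al A^{ij}D_ju)-y^\al\partial_tu=\div\bg
  &\text{in }Q_1^+=(-1,0)\times B_1'\times(0,1),\\
u=0&\text{on }\{y=0\}.
\end{cases}
\end{equation}
The $A^{ij}$ are $m\times m$ matrices, not necessarily symmetric, such that for
some $\lambda>0$
\begin{equation}\label{eq:ell}
|A^{ij}|\le1/\lambda,\qquad
\xi_i\cdot A^{ij}\xi_j\ge\lambda|\xi|^2\quad\text{for }\xi_1,\dots,\xi_n\in\R^m.
\end{equation}
The regularity of the data is measured in the tangential variables $X'=(t,x')$,
using the measure $d\mu=y^{-\al^+}dX$, where $\al^+=\max\{\al,0\}$.

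\begin{definition}\label{def:DMO}
A function $f$ has \emph{partially Dini mean oscillation} (is partially DMO) with
modulus $\eta$ if $\int_0^1\eta(r)\,dr/r<\infty$ and
\[
\dashint_{Q_r^+(X_0)}\Big|f(X)-\dashint_{Q_r'(X_0')}f(Y',y)\,dY'\Big|\,d\mu(X)
\le\eta(r)
\]
for every cylinder $Q_r^+(X_0)$ in the domain of $f$.
\end{definition}

Gradient estimates under a Dini condition on the $L^1$ mean oscillation go back to
Dong and Kim \cite{DK17}. For coefficients that are rough in one direction, see
\cite{Don12,DX21}. Weighted problems with a conormal condition were treated in
\cite{DJV24,DJ26}. For \eqref{eq:pde}, Dong and Phan \cite{DP21} developed the
Sobolev theory, and Dong and Jeon \cite{DJ} obtained Schauder type estimates of
every order for $y^\al u$.

The proof in \cite{DJ} rests on weak type-$(1,1)$ estimates and two Campanato
iterations in $L^p$, $p<1$, one for the spatial regularity and one for the time
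regularity. Each has a boundary case, an interior case, and a matching argument.
Higher orders are reached through a separate theory for H\"older coefficients. Our
purpose is to replace this scheme by a shorter, self-contained one.

\subsection{Tangential smoothing}
Coefficients that depend only on $y$ commute with convolution in $X'$. Thus,
after freezing the coefficients, each tangential Littlewood--Paley piece of $u$
solves a system whose right-hand side is smooth in $X'$ and small in $L^1$ with
respect to $y$. In one variable, an $L^1$ function has a bounded primitive. This
reduces the system to one with small \emph{bounded} data, for which energy
estimates suffice (Lemma~\ref{lem:smooth}).

We apply this fact to the piece at scale $r$ in a cylinder of radius $Kr$, with
$K$ large. The result is a linear recursion between the scales $r$ and $2r$
(Lemma~\ref{lem:rec}). The same recursion covers space and time, boundary and
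interior points, and all orders. Normal derivatives are then read off from the
system. From the literature we use only the Sobolev and Hardy inequalities,
Galerkin's method, and a standard iteration lemma.

Several ingredients are borrowed. Proving Schauder estimates by mollifying the
equation is Trudinger's idea \cite{Tru86}, and partial mollification was used by
Dong and Kim \cite{DK11}. Working with the conormal flux, and subtracting a
primitive in $y$, are familiar from \cite{Don12,DJ}. Steps~2 and~3 of
Lemma~\ref{lem:smooth} follow the strategy of \cite[Section~4]{DP21}, with a bound
for time derivatives as in \cite{DDK11}. The smoothing operators and
Lemma~\ref{lem:bern} are classical tools of approximation theory \cite{DL93}.

\subsection{Main results}
The function spaces are defined in Section~\ref{subsec:not}. We write
\[
\uu:=y^\al u,\qquad F:=y^\al Du,\qquad U:=A^{nj}F_j-g_n.
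\]
Given $0<\be<1$ and $A,\bg\in\cH^{k-1}$ with moduli $\eta_A,\eta_\bg$, we set
\begin{gather*}
\sigma_\bullet(\rho):=\int_0^1\min\{1,(\rho/r)^\be\}\,\eta_\bullet(r)\frac{dr}r,
\qquad M:=\|u\|_{L^1(Q_1^+)}+\|\bg\|_{k-1}+\sigma_\bg(1),\\
\sigma(\rho):=M\big(\rho^\be+\sigma_A(\rho)\big)+\sigma_\bg(\rho).
\end{gather*}
This is the modulus in \cite[(1.4)]{DJ}, with the dependence on $\|\bg\|_{k-1}$
made explicit; note that $\|u\|_{L^1}\le\|\uu\|_{L^1(d\mu)}$. The function $\sigma$
is nondecreasing, $\sigma(0+)=0$, and $\sigma(\rho)/\rho^\be$ is nonincreasing.

\begin{theorem}\label{thm:main}
Let $k\ge1$, $0<\be<1$, and let $u$ solve \eqref{eq:pde}, where $A$ satisfies
\eqref{eq:ell} and $A,\bg\in\cH^{k-1}$. The following hold in
$\overline{Q_{1/2}^+}$, with $C$ depending only on $n,m,k,\al,\be,\lambda$,
$\|A\|_{k-1}$, and $\eta_A$.
\begin{enumerate}
\item[(i)] $\uu\in C^{k/2,k}$, $F\in C^{\frac{k-1}2,k-1}$, and
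$\|\uu\|_k+\|F\|_{k-1}\le CM$.
\item[(ii)] Apart from $D_n^k\uu$ and $D_n^{k-1}F_n$, the derivatives of $\uu$ of
order $k$ and of $F$ of order $k-1$ are continuous in $X$, and have modulus of
continuity $C\sigma$ in $X'$.
\item[(iii)] Let $\phi$ be a derivative of $\uu$ of order $k-1$ or of $F$ of order
$k-2$. Then $|\phi^h|\le C\sigma(h^{1/2})$, and the functions $\phi^h$, $0<h<1/4$,
are equicontinuous in $X$. Their modulus is $C\sigma(\rho^{1/2})$ if $\phi$ is
$D_n^{k-1}\uu$ or $D_n^{k-2}F_n$, and $C\sigma(\rho)$ otherwise.
\item[(iv)] $D_n^{k-1}U$ has modulus $C\sigma$ in $X'$. If
\begin{equation}\label{eq:extra}
D_n^{k-1}A^{nj}\ (1\le j\le n)\quad\text{and}\quad D_n^{k-1}g_n
\quad\text{are continuous in }X',
\end{equation}
then so are $D_n^k\uu$ and $D_n^{k-1}F_n$. Consequently
\begin{equation}\label{eq:concl}
\uu\in\mathring C^{k/2,k}\quad\text{and}\quad F\in\mathring C^{\frac{k-1}2,k-1}.
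\end{equation}
If $MD_n^{k-1}A^{nj}$ and $D_n^{k-1}g_n$ have modulus $\sigma$ in $X'$, then the
moduli $C\sigma(\rho)$ in \textup{(ii)} and \textup{(iii)} hold without
exceptions.
\end{enumerate}
\end{theorem}

In \cite[Theorem~1.2]{DJ}, the conclusion \eqref{eq:concl} is stated without
\eqref{eq:extra}. Parts (i)--(iii) give, under the same hypotheses, all of that
statement except the continuity in $X'$ of $D_n^k\uu$ and $D_n^{k-1}F_n$. This
remaining clause cannot be proved, because it is false.

\begin{proposition}\label{prop:counter}
Let $k\ge1$, $\al<1$, $m=1$, and let $A$ be the identity. There are
$\bg\in\cH^{k-1}$ and a solution of \eqref{eq:pde} for which $D_n^{k-1}F_n$ has no
representative in $Q_{1/2}^+$ that is continuous in $X'$. For $\al=0$, this
function is also $D_n^k\uu$.
\end{proposition}

The reason is that Definition~\ref{def:DMO} averages in $y$, so a partially DMO
function may be discontinuous in $X'$ for every $y$.

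\begin{remark}
The continuity of $D_n^{k-1}F_n$ in $X'$ always holds in the mean: by
\eqref{eq:exc} below, its partial mean oscillation at scale $r$ is at most
$C\sigma(r)$. The paragraph following \cite[Remark~1.3]{DJ} also asserts the
modulus $\sigma(\rho)$ for the two exceptional quotients in (iii). We obtain this
only under the last hypothesis of (iv).
\end{remark}

\subsection{Notation and structure of the paper}\label{subsec:not}
Points are written $X=(t,x)=(t,x',y)=(X',y)$, and
$|X|:=\max\{|t|^{1/2},|x'|,|y|\}$. We set
\[
Q_r'(X'):=(t-r^2,t)\times B_r'(x'),\quad I_r(y):=((y-r)^+,y+r),\quad
Q_r^+(X):=Q_r'(X')\times I_r(y),
\]
and omit the center when it is the origin. The letter $\mu$ also denotes the
doubling measure $y^{-\al^+}dy$. Statements about functions that are only
measurable in $y$ are meant for almost every $y$.

The \emph{order} of $D_x^a\partial_t^j$ is $|a|+2j$. We write $\partial^\g$ for a
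derivative in $X'$ only, and $|\g|$ for its order. With $x_0:=t$, let
$\de_{i,h}f:=f-f(\cdot-he_i)$ for $0\le i\le n-1$, and let
$f^h:=h^{-1/2}\de_{0,h}f$. For an integer $l\ge0$, the spaces of \cite{DJ} are as
follows; conditions on derivatives of negative order are void.
\begin{itemize}
\item $f\in C^{l/2,l}$ if its derivatives of order at most $l$ are in $L^\infty$
and those of order $l-1$ are $\frac12$-H\"older in $t$. The norm is denoted by
$\|f\|_l$.
\item $f\in\cH^l$ if $f\in C^{l/2,l}(Q_1^+)$ and the following are partially DMO
with a common modulus $\eta_f$: the derivatives of order $l$, and the quotients
$\phi^h$, $0<h<1/4$, of the derivatives $\phi$ of order $l-1$. This is
$\cH^l_{-\al^+}$ in \cite{DJ}.
\item $f\in\mathring C^{l/2,l}$ if $f\in C^{l/2,l}$, its derivatives of order $l$
are continuous in $X'$, and the same quotients $\phi^h$ are equicontinuous in $X$
and tend to zero uniformly as $h\to0$.
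\end{itemize}

A solution of \eqref{eq:pde} satisfies the system in distributions, has
$u,Du\in L^2(y^\al dX)$, and has zero trace on $\{y=0\}$. The trace exists because
$y^{-\al}$ is integrable. By Hardy's inequality, test functions need only have
zero trace there. Let
\[
Hf(X',y):=\int_0^1\theta^{-\al}f(X',\theta y)\,d\theta .
\]
The boundary condition, the definition of $U$, and the system give
\begin{gather}
\uu=yHF_n,\qquad D_n\uu=F_n+\al HF_n,\label{eq:hardy}\\
F_i=D_i\uu\ \ (i<n),\qquad
F_n=(A^{nn})^{-1}\Big(U+g_n-\sum_{j<n}A^{nj}F_j\Big),\label{eq:alg}\\
D_nU=\partial_t\uu-\sum_{i<n}D_i(A^{ij}F_j-g_i).\label{eq:normal}
\end{gather}

We write $a\lesssim b$ for $a\le Cb$. By linearity, \emph{we assume from now on
that $M\le1$ and take $\sigma(\rho)=\rho^\be+\sigma_A(\rho)+\sigma_\bg(\rho)$}.

Section~\ref{sec:prel} collects the tools. The tangential estimates are proved in
Section~\ref{sec:tan}, and Theorem~\ref{thm:main} in Section~\ref{sec:normal}.
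Section~\ref{sec:counter} contains the counterexample.

\section{Preliminary lemmas}\label{sec:prel}

\subsection{Systems with tangentially smooth data}
The important feature of the next lemma is that $\bff$ is measured only in $L^1$
with respect to $y$.

\begin{lemma}\label{lem:smooth}
Let $X_0=(X_0',d)$, $d\ge0$. Suppose that $A$ satisfies \eqref{eq:ell}, and that
all $\partial^\g A$ and $\partial^\g\bff$ are bounded in $Q_R^+(X_0)$. Let $v$ solve
\[
\div(y^\al ADv-\bff)=y^\al\partial_tv\quad\text{in }Q_R^+(X_0),
\]
with $v=0$ on $\{y=0\}$ if $d<R$, and let $V:=y^\al A^{nj}D_jv-f_n$. Then all
$\partial^\g v_\al$ and $\partial^\g V$ are bounded in $Q_{R/8}^+(X_0)$. If
$A=A(y)$, then in this cylinder
\begin{multline}\label{eq:smooth}
R^{|\g|}\big(|\partial^\g v_\al|+R|\partial^\g V|\big)\\
\le C\sup_{Q_R^+(X_0)}|v_\al|
+CR\dashint_{I_R(d)}\max_{|\g'|\le L}\sup_{Q_R'(X_0')}
R^{|\g'|}|\partial^{\g'}\bff|\,d\mu,
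\end{multline}
where $C$ and $L$ depend only on $\g,n,m,\al,\lambda$.
\end{lemma}

\begin{proof}
By translation and scaling, let $X_0'=0$ and $R=1$. If $d\le1/2$, set
\[
\om=y^\al,\qquad I=(0,1),\qquad J=(0,3/4).
\]
If $d>1/2$, set $\om=(y/d)^\al$, $I=I_{1/4}(d)$, $J=I_{1/8}(d)$, and replace $v$ by
$d^\al v$; then $\om\approx1$ on $I$. In both cases
$\div(\om ADv-\bff)=\om\partial_tv$, the function to be estimated is $\om v$, and
\begin{equation}\label{eq:weight}
\int_I\om^{-1}dy\lesssim1,\qquad
\Big(1+\frac{\om(y)}{\om(s)}\Big)ds\lesssim\frac{d\mu(s)}{\mu(I_1(d))}
\quad\text{for }s<y\text{ in }I.
\end{equation}
For a given $\g$, only finitely many derivatives are used below, and this
determines $L$. When $A=A(y)$, we normalize the right-hand side of
\eqref{eq:smooth} to be $1$. For general $A$, we let the constants depend on $A$,
$\bff$, and the $L^2(\om\,dX)$ norm of $v$.

\step{Step 1} We reduce to bounded data. With $a=\inf I$, define
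\begin{gather*}
z:=\int_a^y\om^{-1}(A^{nn})^{-1}f_n\,ds,\qquad \tilde\bff:=\bff-\om ADz,\\
G:=\tilde f_n+\int_a^y\Big(\om\partial_tz+\sum_{i<n}D_i\tilde f_i\Big)ds.
\end{gather*}
By \eqref{eq:weight}, the tangential derivatives of $\om z$ are $O(1)$. So are
those of $\tilde f_n=-\sum_{j<n}A^{nj}\om D_jz$, and hence, by \eqref{eq:weight}
again, those of $G$. The function $w:=v-z$ lies in the energy class, vanishes on
$\{y=0\}$ if $a=0$, and satisfies
\begin{equation}\label{eq:w}
\div(\om ADw-Ge_n)=\om\partial_tw,\qquad V=\om A^{nj}D_jw-\tilde f_n.
\end{equation}
It therefore suffices to bound $\om\partial^\g w$ and $\om\partial^\g Dw$ in
$Q_{1/8}'\times J$.

\step{Step 2} Let $\|\cdot\|$ denote the $L^2(\om\,dX)$ norm on cylinders that
shrink from $Q_1'\times I$ toward $Q_{1/8}'\times J$. We claim that
\begin{equation}\label{eq:energy}
\|\partial^\g w\|+\|\partial^\g Dw\|\lesssim1\quad\text{for every }\g.
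\end{equation}
We have $\|w\|+\|\om^{-1}\partial^\g G\|\lesssim1$, so Caccioppoli's inequality
gives $\|Dw\|\lesssim1$. If $\partial$ is $\partial_t$ or $D_i$, $i<n$, then
$\partial w$ solves \eqref{eq:w} with $Ge_n$ replaced by
$(\partial G)e_n-\om(\partial A)Dw$. Thus $\|DD_iw\|\lesssim1$ for $i<n$.

For the time derivative, let $\xi$ be a cutoff function. Testing \eqref{eq:w} with
$\xi^2w_t$, and the system for $w_t$ with $\xi^4w_t$, gives
\[
\|\xi w_t\|^2\lesssim\|\xi^2Dw_t\|+\|\xi w_t\|,\qquad
\|\xi^2Dw_t\|\lesssim\|\xi w_t\|+1.
\]
Hence both norms are $O(1)$. These computations are justified by difference
quotients and Steklov averages. Repeating them for the derivatives of $w$ proves
\eqref{eq:energy}.

\step{Step 3} Let
\[
\Theta_l(y):=1+\max_{|\g|\le l}\sup_{Q_{1/8}'}
\big(|\om\partial^\g w|+|\om\partial^\g Dw|\big)(\cdot,y).
\]
By \eqref{eq:energy}, the Sobolev inequality in $X'$, and the Cauchy--Schwarz
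inequality,
\begin{equation}\label{eq:theta}
\int_J\Theta_l\,\om^{-1}dy\lesssim1\quad\text{for every }l.
\end{equation}
Put $Z:=\om A^{nj}D_jw-G$. By \eqref{eq:w},
$|D_n\partial^\g Z|\lesssim\Theta_{l+2}$ for $|\g|\le l$. Moreover,
\[
\om D_nw=(A^{nn})^{-1}\Big(Z+G-\sum_{j<n}A^{nj}\om D_jw\Big),
\]
so it is enough to bound the tangential derivatives of $\om w$ and $Z$. If $d>1/2$,
this follows from $W^{1,1}(J)\subset L^\infty(J)$.

If $d\le1/2$, we integrate $D_nw$ from $0$. We integrate $D_nZ$ from a point of
$(1/2,3/4)$ and average over that point. This yields
\[
\Theta_l(y)\lesssim\int_0^y(y/s)^\al\Theta_{l+2}(s)\,ds
+\int_{\min\{y,1/2\}}^{3/4}\Theta_{l+2}(s)\,ds .
\]
For $\al\ge0$, the right-hand side is $O(1)$ by \eqref{eq:theta}. For $\al<0$ and
$0\le b\le-\al$, it is at most $Cy^{-b}\int_Js^b\Theta_{l+2}\,ds$. So if
$\int_Js^b\Theta_l\,ds\lesssim1$ for all $l$, then $\Theta_l\lesssim y^{-b}$ for
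all $l$, and the integral bound holds with $(b-1/2)^+$ in place of $b$. By
\eqref{eq:theta} we may start from $b=-\al$. After finitely many steps we reach
$b=0$, and then $\Theta_l\lesssim1$.
\end{proof}

\subsection{Smoothing operators}
Set $N:=k+1$, $h_0(r):=r^2/N$, and $h_i(r):=r/(nN)$ for $1\le i\le n-1$. A
difference $\de=\de_{i,h}$ has \emph{size at most $r$} if $0<h\le h_i(r)$. Fix
$\varphi\in C_c^\infty(0,1)$ with integral $1$, and define
\[
S_r:=\prod_{i=0}^{n-1}\Big(1-\int_0^1\varphi(s)\,\de_{i,sh_i(r)}^N\,ds\Big),
\qquad \Delta_r:=S_r-S_{2r}.
\]
When $\de^N$ is expanded, the identity cancels in each factor. Hence $S_r$ is
convolution in $X'$ with the parabolic dilate of a fixed $C_c^\infty$ kernel of
integral $1$, and $S_rf(X)$ involves only the values of $f$ on
$Q_r'(X')\times\{y\}$. We write
\begin{gather*}
|\nabla_r^Nf|:=\max\big\{|(r^2\partial_t)^Nf|,\,|(rD_1)^Nf|,\dots,
|(rD_{n-1})^Nf|\big\},\\
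\Omega(f;X_0,R):=\sup\Big\{\dashint_{Q_{2R}^+(X_0)}|\de^Nf|\,d\mu:
\de\text{ has size at most }R\Big\}.
\end{gather*}

\begin{lemma}\label{lem:S}
Let $X_0=(X_0',d)$ and $R=Kr$ with $K\ge3$. Then
\begin{gather}
|\Delta_rf(X_0)|\le C\sup_{Q_{2r}'(X_0')\times\{d\}}
\big(|\nabla_r^NS_rf|+|\nabla_{2r}^NS_{2r}f|\big),\label{eq:S1}\\
\dashint_{I_R(d)}\sup_{Q_R'(X_0')}r^{|\g|}|\partial^\g\Delta_rf|\,d\mu
\le C_{K,\g}\,\Omega(f;X_0,R).\label{eq:S2}
\end{gather}
\end{lemma}

\begin{proof}
Telescoping the product shows that $(1-S_r)f$ is an integral of translates of
functions $\de^Nf$, with $\de$ of size at most $r$, against a measure of bounded
total variation. At $X$, it involves only points of the closure of
$Q_r'(X')\times\{y\}$. Now use
\[
\Delta_r=(1-S_{2r})S_r-(1-S_r)S_{2r}.
\]
Bounding the differences by derivatives gives \eqref{eq:S1}. For \eqref{eq:S2},
commute the factors and use
$r^{|\g|}|\partial^\g S_r\phi(X)|\lesssim\dashint_{Q_r'(X')}|\phi(\cdot,y)|$, and
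likewise for $S_{2r}$. Then integrate in $y$.
\end{proof}

Let $\bar\eta_f(R):=\int_{3R}^{4R}\eta_f(s)\,ds/s$, with $\eta_f=0$ on
$(1,\infty)$. For any sequence of scales $r=2^{-j}r_0$, we have
\begin{equation}\label{eq:sum}
\sum_r\bar\eta_f(Kr)\min\{1,(\rho/r)^\be\}\le C_K\sigma_f(\rho).
\end{equation}

\begin{lemma}\label{lem:data}
Let $f\in\cH^l$, $0\le l\le k-1$, and $Q_{5R}^+(X_0)\subset Q_1^+$. If $\de$ has
size at most $R$ and $l<j\le N$, then
\[
\dashint_{Q_{2R}^+(X_0)}|\de^jf|\,d\mu\lesssim R^l\bar\eta_f(R).
\]
If $l=0$ and $\bar f(y)$ is the mean of $f(\cdot,y)$ over $Q_{3R}'(X_0')$, then also
$\dashint_{Q_{3R}^+(X_0)}|f-\bar f|\,d\mu\lesssim\bar\eta_f(R)$.
\end{lemma}

\begin{proof}
For the second assertion, compare $\bar f$ with the mean over $Q_s'(X_0')$ and
average over $3R<s<4R$. For the first, recall that $\de_{i,h}$ is $h$ times an
average of translates of $\partial/\partial x_i$. Take
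\[
\phi=D_i^lf\ \ (i\ge1),\qquad \phi=\partial_t^{l/2}f\ \ (i=0,\ l\text{ even}),
\qquad \phi=(\partial_t^{(l-1)/2}f)^h\ \ (i=0,\ l\text{ odd}).
\]
In each case $\de^jf$ is an integral of translates of $\de\phi=\de(\phi-\bar\phi)$
against a measure of total variation $O(R^l)$. Only points of $Q_{3R}^+(X_0)$ are
involved, so we may apply the second assertion to $\phi$.
\end{proof}

We say that $f\in\Lambda^l$ in a cylinder if, uniformly in $y$:
\begin{itemize}
\item $|\partial^\g f|\lesssim1$ for $|\g|\le l$;
\item $\partial^\g f$ has modulus $C\sigma$ in $X'$ for $|\g|=l$;
\item $|(\partial^\g f)^h|\lesssim\sigma(h^{1/2})$ for $|\g|=l-1$.
\end{itemize}
Since $\sigma(\rho)\ge\rho^\be$, we have $\Lambda^{l+1}\subset\Lambda^l$. The class
$\Lambda^l$ is closed under products, under $H$, and under inversion of matrices
with bounded inverse. Also, $\partial^\g$ maps $\Lambda^l$ to $\Lambda^{l-|\g|}$.

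\begin{lemma}\label{lem:bern}
Let $|f|\lesssim1$ in $Q_{s+r_0}^+$. Suppose that for $r=2^{-j}r_0$, $j\ge1$,
\[
|\partial^\g\Delta_rf|\le r^{l-|\g|}b(r)\quad\text{in }Q_s^+,\quad|\g|\le l+2,
\]
and that $\sum_rb(r)\min\{1,\rho/r\}\lesssim\sigma(\rho)$ for $0<\rho\le2$. Then
$f\in\Lambda^l$ in $Q_s^+$, with constants depending also on $r_0$.
\end{lemma}

\begin{proof}
Write $f=S_{r_0}f+\sum_r\Delta_rf$. The first term is smooth in $X'$, and the
series may be differentiated up to order $l$. For $|\g|=l$, the increment of
$\partial^\g\Delta_rf$ over a tangential distance $\rho$ is at most
$Cb(r)\min\{1,\rho/r\}$. For $|\g|=l-1$,
\[
|\de_{0,\rho^2}\partial^\g\Delta_rf|\lesssim b(r)\min\{r,\rho^2/r\}
\le\rho\,b(r)\min\{1,\rho/r\}.
\]
Summing over $r$ proves the lemma.
\end{proof}

\section{Schauder type estimates in the tangential variables}\label{sec:tan}

\subsection{The recursion}
Let $1/2\le s<s'\le1$ and $\tau:=s'-s$, and assume for now that $F$ is bounded in
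$Q_{s'}^+$. By \eqref{eq:hardy}, so is $\uu$; let $P:=\sup_{Q_{s'}^+}|\uu|$. For
$Q_{5R}^+(X_0)\subset Q_{s'}^+$, let $\bar A(y)$ be the mean of $A(\cdot,y)$ over
$Q_{3R}'(X_0')$. Then
\begin{equation}\label{eq:frozen}
\div(y^\al\bar ADu-\bff)=y^\al\partial_tu,\qquad U=\bar A^{nj}F_j-f_n,
\qquad\text{where }\bff:=\bg+(\bar A-A)F.
\end{equation}
We measure the error by
\[
e(R):=R^{1-k}\sup_{X_0}\Omega(\bff;X_0,R).
\]
The supremum is over all such cylinders, and $e(R)=0$ if there are none. In the
following lemma, $r$ and $r'$ run through the numbers $2^{-j}\tau$, $j\ge1$.

\begin{lemma}\label{lem:rec}
There are $K\ge3$ and $C$, depending only on $n,m,k,\al,\be,\lambda$, such that
\[
b(r):=\max_{|\g|\le k+2}r^{|\g|-k}\sup_{Q_s^+}
\big(|\partial^\g\Delta_r\uu|+r|\partial^\g\Delta_rU|\big)
\]
satisfies, for every $\rho>0$,
\[
\sum_{5Kr<\tau}b(r)\min\{1,\rho/r\}
\le C\sum_re(Kr)\min\{1,(\rho/r)^\be\}+C(\rho/\tau)^\be\tau^{-k}P.
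\]
\end{lemma}

\begin{proof}
Extend $\uu$ by zero outside $Q_{s'}^+$, and set
\[
\zeta(X):=\min\Big\{1,\frac{s'-|X|}\tau\Big\},\qquad
E(r):=\sup_{Q_{s'}^+}\zeta^N|\nabla_r^NS_r\uu|\le CP.
\]
Let $R=Kr$ and $X_0\in Q_{s'}^+$.

Suppose first that $s'-|X_0|>5R$. Since $\Delta_r$ commutes with multiplication by
functions of $y$, the function $\Delta_ru$ solves \eqref{eq:frozen} with
$\Delta_r\bff$ in place of $\bff$, and its flux is $\Delta_rU$. By
Lemma~\ref{lem:smooth} and \eqref{eq:S2}, we have at $X_0$
\begin{equation}\label{eq:onescale}
r^{|\g|}\big(|\partial^\g\Delta_r\uu|+r|\partial^\g\Delta_rU|\big)
\le CK^{-|\g|}\sup_{Q_R^+(X_0)}|\Delta_r\uu|+C_Kr^ke(R),
\end{equation}
where $C$ does not depend on $K$. (The functions on the left are continuous by
\eqref{eq:hardy} and \eqref{eq:normal}.) Since $\zeta\ge\zeta(X_0)/2$ in
$Q_{2R}^+(X_0)$, \eqref{eq:S1} gives
\begin{equation}\label{eq:piece}
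\zeta(X_0)^N\sup_{Q_R^+(X_0)}|\Delta_r\uu|\le C\big(E(r)+E(2r)\big).
\end{equation}
On the other hand, $S_r=S_{2r}+\Delta_r$ implies
\[
|\nabla_r^NS_r\uu|\le2^{-N}|\nabla_{2r}^NS_{2r}\uu|+|\nabla_r^N\Delta_r\uu|.
\]
We estimate the last term by \eqref{eq:onescale}, with $|\g|\in\{N,2N\}$, and
\eqref{eq:piece}.

If instead $s'-|X_0|\le5R$, then simply
$\zeta^N|\nabla_r^NS_r\uu|\le C_K(r/\tau)^NP$ at $X_0$. The two cases together give
\[
E(r)\le2^{-N}E(2r)+CK^{-N}\big(E(r)+E(2r)\big)
+C_K\big(r^ke(Kr)+(r/\tau)^NP\big).
\]
As $N=k+1>k+\be$, we can fix $K$ so large that
\[
E(r)\le2^{-k-\be}E(2r)+C\big(r^ke(Kr)+(r/\tau)^NP\big).
\]
Iterating from $E(\tau)\le CP$, we obtain
\begin{equation}\label{eq:iter}
r^{-k}E(r)\lesssim\sum_{r'\ge r}(r/r')^\be e(Kr')+(r/\tau)^\be\tau^{-k}P.
\end{equation}

If $X_0\in Q_s^+$ and $5Kr<\tau$, then $\zeta(X_0)=1$ and the first case applies.
By \eqref{eq:onescale} and \eqref{eq:piece}, $b(r)$ is therefore also bounded by the
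right-hand side of \eqref{eq:iter}. It remains to sum, using
\[
\sum_{r\le r'}(r/r')^\be\min\{1,\rho/r\}\lesssim\min\{1,(\rho/r')^\be\}.
\qedhere
\]
\end{proof}

\subsection{The gradient bound}
When $k=1$, Lemma~\ref{lem:data} gives
\begin{equation}\label{eq:e1}
e(R)\lesssim\bar\eta_A(R)\|F\|_{L^\infty(Q_{s'}^+)}+\bar\eta_\bg(R).
\end{equation}

\begin{lemma}\label{lem:lip}
If $k=1$ and $1/2\le s_0<1$, then $\|F\|_{L^\infty(Q_{s_0}^+)}\le C(s_0)$.
\end{lemma}

\begin{proof}
Fix $s_0<s_1<s_2<1$.

\step{Step 1} Suppose that all tangential derivatives of $A$ and $\bg$ are bounded
in $Q_{s_2}^+$. By Lemma~\ref{lem:smooth} and \eqref{eq:alg},
$\Phi(s):=\|F\|_{L^\infty(Q_s^+)}$ is finite for $s\le s_1$.

Let $s_0\le s<s'\le s_1$ and $r_0=\ep\tau$, where $\ep<1/(5K)$ is a power of $1/2$.
Lemma~\ref{lem:rec} with $\rho=r_0$, together with \eqref{eq:e1} and
\eqref{eq:sum}, shows that $W:=(D_{x'}\uu,U)$ satisfies
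\[
|W-S_{r_0}W|\lesssim\sum_{r<r_0}b(r)\lesssim\sigma_A(r_0)\Phi(s')+1+P/\tau
\quad\text{in }Q_s^+.
\]
Next, apply Lemma~\ref{lem:smooth} to $S_{r_0}u$, using \eqref{eq:frozen} with
$R=r_0$. With Lemma~\ref{lem:data}, this gives at each $X_0\in Q_s^+$
\[
|S_{r_0}W|\lesssim P/r_0+\dashint_{Q_{2r_0}^+(X_0)}|\bff|\,d\mu
\lesssim P/r_0+1+\sigma_A(r_0)\Phi(s').
\]
Hence, by \eqref{eq:alg},
\begin{equation}\label{eq:Phi}
\Phi(s)\lesssim\sigma_A(\ep)\Phi(s')+1+P/(\ep\tau).
\end{equation}

To estimate $P$, let $\kappa=\ep^2\tau$ and $X\in Q_{s'}^+$. Average $\uu$ against
a smooth bump function on a spatial ball of radius $\kappa$ that lies in
$B_{s'}'\times(\kappa,s')$, within distance $C\kappa$ of $x$. By \eqref{eq:hardy},
the average differs from $\uu(X)$ by at most $C\kappa\Phi(s')$. Since
$\partial_t\uu=\div(AF-\bg)$, its time derivative is at most
$C\kappa^{-1}(\Phi(s')+1)$. Averaging also over a time interval of length
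$\kappa^2$, we find
\[
P\lesssim\kappa(\Phi(s')+1)+\kappa^{-q}\|u\|_{L^1(Q_{s'}^+)},\qquad q=n+2+|\al|.
\]
We insert this in \eqref{eq:Phi} and fix $\ep$ small, to get
\[
\Phi(s)\le\tfrac12\Phi(s')+C(s'-s)^{-q-1}\quad\text{for }s_0\le s<s'\le s_1.
\]
For bounded $\Phi$, such an inequality implies $\Phi(s_0)\le C'(s_1-s_0)^{-q-1}$,
with $C'$ depending only on $C$ and $q$; see \cite[Chapter~V, Lemma~3.1]{Gia83}.

\step{Step 2} In general, mollify $A$ and $\bg$ in $X'$ with a nonnegative kernel
that uses only earlier times. In $Q_{s_2}^+$, the resulting $A_\nu,\bg_\nu$ satisfy
\eqref{eq:ell} and have the same bounds and moduli as $A,\bg$. By Galerkin's
method, solve
\[
\div(y^\al A_\nu Dw_\nu)-y^\al\partial_tw_\nu=\div\mathbf h_\nu,\qquad
\mathbf h_\nu:=\bg_\nu-\bg+(A-A_\nu)F,
\]
with zero data on the parabolic boundary of $Q_{s_2}^+$. By dominated convergence,
$\mathbf h_\nu\to0$ in $L^2(y^{-\al}dX)$. The energy estimate then gives
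$w_\nu,Dw_\nu\to0$ in $L^2(y^\al dX)$, and hence in $L^1$. The function $u+w_\nu$
solves \eqref{eq:pde} in $Q_{s_2}^+$ with data $A_\nu,\bg_\nu$. We apply Step~1 to
it and pass to the limit.
\end{proof}

\subsection{Tangential derivatives of all orders}

\begin{theorem}\label{thm:tan}
Under the hypotheses of Theorem~\ref{thm:main}, for every $s<1$ we have
$|F|\lesssim1$, $\uu\in\Lambda^k$, and $U\in\Lambda^{k-1}$ in $Q_s^+$.
\end{theorem}

\begin{proof}
We argue by induction on $k$, for all data and all $\be$. Let $1/2\le s<s'<1$ and
$\be'=(1+\be)/2$. By Lemmas~\ref{lem:rec} and \ref{lem:bern} and by
\eqref{eq:sum}, it suffices to show that $|F|\lesssim1$ in $Q_{s'}^+$ and
\begin{equation}\label{eq:e}
e(R)\lesssim\bar\eta_A(R)+\bar\eta_\bg(R)+R^{\be'}.
\end{equation}
For $k=1$, this is Lemma~\ref{lem:lip} and \eqref{eq:e1}.

Let $k\ge2$. Since $A,\bg\in C^{\frac{k-1}2,k-1}$, they belong to $\cH^{k-2}$ with
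modulus $Cr$. We apply the case $k-1$ with $\be'$ in place of $\be$. By
\eqref{eq:alg}, it shows that $F\in\Lambda^{k-2}$ in $Q_{s'}^+$, with
$\rho^{\be'}$ in place of $\sigma(\rho)$. So for $\de$ of size at most $R$, in
$Q_{2R}^+(X_0)$ and at the translates used below,
\[
|\de^jF|\lesssim R^{\min\{j,\,k-2+\be'\}},\qquad|\bar A-A|\lesssim R,\qquad
|\de^jA|\lesssim R^j\quad(j\le k-1).
\]
With the shift $T:=1-\de$, the discrete Leibniz rule reads
\[
\de^N\big((\bar A-A)F\big)=\sum_{j=0}^N\binom Nj\de^j(\bar A-A)\,T^j\de^{N-j}F.
\]
The terms with $j\le k-1$ are $O(R^{k-1+\be'})$ pointwise. By
Lemma~\ref{lem:data}, the terms with $j\ge k$ have mean $O(R^{k-1}\bar\eta_A(R))$,
and $|\de^N\bg|$ has mean $O(R^{k-1}\bar\eta_\bg(R))$. This proves \eqref{eq:e}.
\end{proof}

\section{Normal derivatives}\label{sec:normal}

Throughout this section we work in $Q_{3/4}^+$. For $0\le j\le l$, let
$\Lambda^l_j$ be the class of $f$ such that $D_n^if\in\Lambda^{l-i}$ for
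$0\le i\le j$. Like $\Lambda^l$, it is closed under products, inversion, and $H$.

\begin{lemma}\label{lem:embed}
If $k\ge2$, then $A,\bg\in\Lambda^{k-1}_{k-2}$.
\end{lemma}

\begin{proof}
Let $f$ be $D_n^iA$ or $D_n^i\bg$, with $i\le k-2$, and let $l=k-1-i\ge1$. Then
$f\in\cH^l$ and $D_nf\in\cH^{l-1}$, with the modulus of $A$ or $\bg$. For small $r$,
set $R=3r$ and $\phi=r^{|\g|}\partial^\g\Delta_rf$. On $I=I_R(d)$ we have
$dy/|I|\lesssim d\mu/\mu(I)$. Thus \eqref{eq:S2} and Lemma~\ref{lem:data} give
\[
|\phi(X_0',d)|\le\dashint_I|\phi(X_0',y)|\,dy+\int_I|D_n\phi(X_0',y)|\,dy
\lesssim r^l\bar\eta_f(3r).
\]
By \eqref{eq:sum} and Lemma~\ref{lem:bern}, $f\in\Lambda^l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\step{Step 1} We claim that
\begin{equation}\label{eq:ind}
\uu\in\Lambda^k_j\quad\text{and}\quad U\in\Lambda^{k-1}_j
\qquad\text{for }0\le j\le k-1.
\end{equation}
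The case $j=0$ is Theorem~\ref{thm:tan}. Assume \eqref{eq:ind} for some
$j\le k-2$. By \eqref{eq:alg} and Lemma~\ref{lem:embed}, $F\in\Lambda^{k-1}_j$.
Then \eqref{eq:hardy} gives $D_n\uu\in\Lambda^{k-1}_j$, and \eqref{eq:normal} gives
$D_nU\in\Lambda^{k-2}_j$. This is \eqref{eq:ind} for $j+1$.

In particular, $D_n^{k-1}U\in\Lambda^0$ and $F_i\in\Lambda^{k-1}_{k-1}$ for $i<n$.
If $k\ge2$, we have also shown that $F_n\in\Lambda^{k-1}_{k-2}$.

\step{Step 2} Only $D_n^{k-1}F_n$ and $D_n^k\uu$ remain. For $k\ge2$, Leibniz's
rule and Step~1 give
\[
A^{nn}D_n^{k-1}F_n+(D_n^{k-1}A^{nj})F_j-D_n^{k-1}g_n\in\Lambda^0,
\]
and $A^{nn},F_j\in\Lambda^0$. For $k=1$, we use \eqref{eq:alg} instead. In either
case $|D_n^{k-1}F_n|\lesssim1$ and, writing $[\phi]:=|\phi(X',y)-\phi(Y',y)|$,
\begin{equation}\label{eq:exc}
[D_n^{k-1}F_n]\lesssim\sigma(|X'-Y'|)+\sum_{j=1}^n[D_n^{k-1}A^{nj}]
+[D_n^{k-1}g_n].
\end{equation}
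Moreover, by \eqref{eq:hardy},
\begin{equation}\label{eq:top}
D_n^k\uu=D_n^{k-1}F_n
+\al\int_0^1\theta^{k-1-\al}(D_n^{k-1}F_n)(X',\theta y)\,d\theta .
\end{equation}
Thus $|D_n^k\uu|\lesssim1$, and (i) follows.

Each derivative in (ii) belongs to $\Lambda^0$ and has the form $\partial^\g f$
with $f$ continuous. It is the uniform limit of the continuous functions
$\partial^\g S_rf$, which proves (ii). Under \eqref{eq:extra}, the exceptional
derivatives are continuous in $X'$ by \eqref{eq:exc}, \eqref{eq:top}, and dominated
convergence. Under the last hypothesis of (iv), they belong to $\Lambda^0$.

\step{Step 3} Let $\phi$ be as in (iii). Then $\phi\in\Lambda^1$ and
$|D\phi|\lesssim1$. In particular, $|\phi^h|\lesssim\sigma(h^{1/2})$. Let
$X,Y\in Q_{1/2}^+$ and $\rho=|X-Y|$. Estimating the time and space increments
separately, we have
\[
|\phi^h(X)-\phi^h(Y)|\lesssim\min\Big\{\sigma(h^{1/2}),\
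\frac\rho{h^{1/2}}\big(\sigma(\rho)+\sup|\de_{0,h}D\phi|\big)\Big\}.
\]
Using the first bound for $h\le\rho$ and the second for $h>\rho$, we get the
modulus $C\sigma(\rho^{1/2})$.

If $D\phi\in\Lambda^0$, then $|\de_{0,h}D\phi|\lesssim\sigma(h^{1/2})$. We now split
at $h=\rho^2$ and get the modulus $C\sigma(\rho)$, because $\sigma(r)/r$ is
nonincreasing. By Steps~1 and~2, $D\phi\in\Lambda^0$ unless $\phi$ is
$D_n^{k-1}\uu$ or $D_n^{k-2}F_n$, and also for these two under the last hypothesis
of (iv). This proves (iii) and (iv).
\end{proof}

\section{A counterexample}\label{sec:counter}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Take $\chi\in C_c^\infty(1,2)$ with $\chi=1$ on $[5/4,7/4]$, and a nonzero
$\psi\in C_c^\infty(0,1)$. Let $\bg=(0,\dots,0,\sum_{j\ge1}G_j)$, where
\[
G_j(X):=32^{-j(k-1)}\chi(2^jx_1)\sum_{l\in\mathbb Z}\psi(8^jx_1+32^jy-2^jl).
\]
The $G_j$ do not depend on $t$ and have disjoint supports. Their derivatives of
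order at most $k-1$ are uniformly bounded, so $\bg\in C^{\frac{k-1}2,k-1}$.

Let $\phi_j$ be a derivative of $G_j$ of order $k-1$. Since
$|D_1\phi_j|\lesssim8^j$, its partial mean oscillation at scale $r$ is $O(8^jr)$.
For fixed $x_1$, it vanishes outside a $16^{-j}$-periodic set of $y$ of density
$2^{-j}$. So for $r\ge16^{-j}$, the Lebesgue mean of $|\phi_j|$ over any
$Q_r^+(X_0)$ is $O(2^{-j})$. With respect to Lebesgue measure, the partial mean
oscillation of $\sum_j\phi_j$ is therefore at most
\[
C\sum_{16^jr<1}8^jr+C\sum_{16^jr\ge1}2^{-j}\lesssim r^{1/4}.
\]
If $\al\le0$, then $\mu$ is Lebesgue measure. If $0<\al<1$, H\"older's inequality
and the boundedness of $\sum_j\phi_j$ give the same bound for $\mu$, with a smaller
positive exponent. Hence $\bg\in\cH^{k-1}$.

Fix $y$. As $x_1$ runs through $2^{-j}[5/4,7/4]$, the number $8^jx_1$ covers an
interval of length at least $2^j$. On this range, $|D_n^{k-1}g_n|$ thus takes both
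values $0$ and $\max|\psi^{(k-1)}|>0$. So $D_n^{k-1}g_n$ is continuous for $x_1>0$
but has no limit as $x_1\downarrow0$, and no change on a null set makes it
continuous in $X'$.

Let $u$ solve \eqref{eq:pde} with zero data on the parabolic boundary. By
Theorem~\ref{thm:main}(iv), $D_n^{k-1}U$ is continuous in $X'$. Hence
$D_n^{k-1}F_n=D_n^{k-1}U+D_n^{k-1}g_n$ is not.
\end{proof}

\end{document}
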